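# Comment on the quantisation condition for a magnetic monopole with dipole and higher moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heras has argued that adding a point dipole to a magnetic monopole turns the Dirac condition $qg=n\hbar c/2$ into infinitely many conditions. We show that his argument introduces an extra flux line, and we determine which charges admit a unitary dynamics when the monopole carries any finite set of point multipoles. The answer does depend on the multipoles. For a single Weyl particle, a bare monopole allows only $n=0$, whereas any non-zero multipole allows every integer $n$, because both deficiency indices become infinite. For a dipole we compute the indices at each angular momentum, and find that an axially symmetric Weyl dynamics still requires $n=0$. For a spinless particle, every non-zero multipole makes the dynamics unique, which answers a question of Colin de Verdière and Truc.

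---

Baines et al [1] stated that a magnetic dipole moment does not affect the Dirac quantisation condition [2]. Heras [3] disputed this and obtained $q(g+k/2)=n\hbar c/2$ with $k$ arbitrary. Both papers ask only whether wave functions can be defined. A quantum theory also needs a self-adjoint Hamiltonian. Here we settle both requirements for the field

$$\mathbf B=-\nabla\Big(\frac gr+\sum_{l=1}^{L}\frac{Y_l(\hat{\mathbf r})}{r^{l+1}}\Big),\qquad r>0,\tag{1}$$

where $Y_l$ is any real spherical harmonic of degree $l$, and $Y_L\neq0$. The bare monopole is the case $L=0$, and the configuration of [1,3] is $L=1$.

We use Gaussian units, absorb $q/\hbar c$ into $\mathbf A$, $\mathbf B$ and $Y_l$, and write $\nu=qg/\hbar c$. With $\boldsymbol\Pi=-i\nabla-\mathbf A$, the Schrödinger, Weyl and Dirac operators are

$$H=\boldsymbol\Pi^2,\qquad W=\boldsymbol\sigma\cdot\boldsymbol\Pi,\qquad D=\begin{pmatrix}W&m\\ m&-W\end{pmatrix}.$$

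They act on smooth wave functions with compact support in $\mathbb R^3\setminus\{0\}$. A symmetric operator $T$ has deficiency indices $d_\pm=\dim\ker(T^*\mp i\lambda)$, independent of $\lambda>0$. It has self-adjoint extensions exactly when $d_+=d_-$, and a unique one exactly when both vanish [5].

Point 1 is the standard argument showing that $n=2\nu$ must be an integer. Points 2–4 prove the following statements for every integer $n$.

* If $L\ge1$, then $H$ has $d_+=d_-=0$.
* If $L\geq1$, then $W$ and $D$ have $d_+=d_-=\infty$.
* If $Y_1=\mu\cos\theta$, $\mu>0$, is the only multipole, then in the sector $J_z=j$ the operator $W$ has $d_\pm(j)=\Theta(j\pm n/2)$, where $\Theta$ is the step function.

To our knowledge these are new, except for the first one in the case of a pure dipole [6]. Below, $C$ and $c_0$ denote positive constants that may change from line to line. Inner products are linear in the second entry.

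**1.** The argument of [3] treats the addition of $\nabla(k\phi)$ to the dipole potential as a gauge transformation. It is not one.

Let $\mathbf B_l$ be the $l$-th multipole field in (1). It is divergence-free and homogeneous of degree $-l-2$, so $\nabla\times(\mathbf x\times\mathbf B_l)=l\mathbf B_l$. The Wu–Yang potentials [4] for (1) are therefore

$$\mathbf A^{N,S}=\nu(\pm1-\cos\theta)\nabla\phi+\sum_{l=1}^L\frac{\mathbf x\times\mathbf B_l}{l}.\tag{2}$$

Each patch is simply connected. Any other smooth potential for $\mathbf B$ on it thus differs from (2) by the gradient of a single-valued function. Up to single-valued factors, the wave functions must then obey $\psi^N=e^{2i\nu\phi}\psi^S$ on the overlap. This is possible exactly when

$$qg=\frac n2\hbar c,\qquad n\in\mathbb Z.\tag{3}$$

The argument applies in any spherical shell, however near the origin.

The function $k\phi$ is not single-valued on either patch, and $\nabla\times\nabla(k\phi)=2\pi k\,\delta(x)\delta(y)\hat{\mathbf z}$. Adding its gradient on the northern patch, which produces the transition function of [3], inserts a flux line. In the original units, the flux through a sphere becomes $4\pi(g+k/2)$. Hence the formula of [3] is condition (3) for a different magnetic field, and on this question Baines et al are right.

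**2.** Colin de Verdière and Truc [6] showed that $H$ is essentially self-adjoint for a bare monopole exactly when $|n|\ge2$, and that it is so for a pure dipole. They asked whether this holds for all higher multipoles (Remark 5.16 of the arXiv version). We show that it holds for every field (1) with $L\ge1$. We estimate the kinetic energy sphere by sphere, as is done for magnetic Hardy inequalities [7].

Rescale the sphere of radius $r\le1$ to the unit sphere. The tangential covariant derivative $\mathcal D$ then has the magnetic field

$$\beta=r^2B_r=\nu+\sum_l(l+1)r^{-l}Y_l .$$

For a wave function $v$ on this sphere, the current $\mathcal J=\operatorname{Im}(\bar v\,\mathcal Dv)$ is a global one-form, and

$$d\mathcal J=\operatorname{Im}(\overline{\mathcal Dv}\wedge\mathcal Dv)-\beta|v|^2d\Omega .$$

Multiplying by $Y_L$ and integrating by parts gives $|\int Y_L\beta|v|^2|\le C(\|\mathcal Dv\|^2+\|v\|^2)$. Isolating the leading term of $\beta$, we obtain

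$$\int Y_L^2|v|^2d\Omega\le Cr\big(\|\mathcal Dv\|^2+\|v\|^2\big).\tag{4}$$

Suppose there were radii $r_k\to0$ and normalised $v_k$ with $\|\mathcal Dv_k\|\le1$. By the diamagnetic inequality, $|v_k|$ is bounded in $H^1(S^2)$. A subsequence therefore converges in $L^2$ to a function of norm one. By (4), this function vanishes wherever $Y_L\ne0$, that is, almost everywhere. This is a contradiction. Hence there is $r_0>0$ such that

$$\|\boldsymbol\Pi\psi\|^2\ge\int_{r<r_0}\frac{|\psi|^2}{r^2}\tag{5}$$

for all $\psi$ of compact support away from the origin.

We finish with the cut-off argument of [6,8]. Let $\psi\in L^2$ solve $(H+1)\psi=0$. For real Lipschitz $w$ with compact support away from the origin,

$$\|\boldsymbol\Pi(w\psi)\|^2+\|w\psi\|^2=\|\psi\nabla w\|^2 .$$

Take $w=\min(r,r_0)$, cut off linearly on $[\rho,2\rho]$ and on $[R,R+1]$. Since $|\nabla w|=w/r$ for $2\rho<r<r_0$, inequality (5) gives

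$$\|w\psi\|^2\le4\int_{r<2\rho}|\psi|^2+r_0^2\int_{r>R}|\psi|^2 .$$

Letting $\rho\to0$ and $R\to\infty$ gives $\psi=0$. As $H\geq0$, it is essentially self-adjoint. In particular, any dipole, however weak, removes the freedom in the boundary condition at a monopole of minimal charge.

**3.** For a bare monopole, the lowest partial wave reduces $W$ to $|n|$ copies of $-i\operatorname{sgn}(n)\,d/dr$ on a half-line, and the other waves need no boundary condition [9–12]. Thus $D$ has indices $(|n|,|n|)$, while $W$ has no self-adjoint extension unless $n=0$.

One might expect a multipole to shield the origin, as in point 2. In two dimensions, a sufficiently singular magnetic field does confine Dirac particles [13]. We now show that multipoles have the opposite effect.

The idea is that particles in the lowest Landau level move in one direction along field lines [14], and a multipole sends infinite flux both into and out of the origin. We turn this into a proof with a positive commutator, in the spirit of [15].

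Fix $\tau=\pm1$ and put $Y=\tau Y_L$. As $Y$ has mean zero, its maximum is positive. By Sard's theorem, there are $0<y_1<y_2<\max Y$ such that $[y_1,y_2]$ contains no critical value of $Y$. Let $\mathcal C=\{0<r<3,\ Y>y_1\}$.

A dilation does not change the deficiency indices, so we replace $\mathbf B(\mathbf x)$ by $\varepsilon^2\mathbf B(\varepsilon\mathbf x)$ with $\varepsilon$ small. Set

$$T=\tau W,\qquad t=\varepsilon^{-L},\qquad\delta=t^{-1/3}.$$

All constants below are independent of $\varepsilon$. With $\nabla_\Omega$ the gradient on the unit sphere, we have on $\mathcal C$

$$\tau\mathbf B=\frac{t}{r^{L+2}}\big[(L+1)Y\hat{\mathbf r}-\nabla_\Omega Y+O(\varepsilon)\big].\tag{6}$$

Also $|\mathbf B|^{-1}\le C\delta^3r^3$ there, and $|\nabla^k\mathbf B|\le C|\mathbf B|r^{-k}$ for $k=1,2$.

We first show that the spin follows the field. Since $\epsilon_{abc}\Pi_a\Pi_b=iB_c$ and $\nabla\times\mathbf B=0$, integration by parts gives a weighted form of the commutator bound of [16]:

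$$\int|\mathbf B|^2|v|^2=-i\int\epsilon_{abc}B_c\,(\Pi_av)^\dagger\,\Pi_bv\le\int|\mathbf B||\boldsymbol\Pi v|^2 .$$

Put $v=|\mathbf B|^{-1/2}\psi$, with $\psi$ compactly supported in $\mathcal C$. The right-hand side becomes

$$\|\boldsymbol\Pi\psi\|^2+\int\frac{\nabla^2|\mathbf B|^{1/2}}{|\mathbf B|^{1/2}}|\psi|^2\le\|\boldsymbol\Pi\psi\|^2+C\|\psi/r\|^2 .$$

Let $\psi_\uparrow$ and $\psi_\downarrow$ be the components with spin parallel and antiparallel to $\mathbf B$. From $T^2=\boldsymbol\Pi^2-\boldsymbol\sigma\cdot\mathbf B$ we get

$$2\int|\mathbf B||\psi_\downarrow|^2\le\|T\psi\|^2+C\|\psi/r\|^2.\tag{7}$$

Next we construct a function that increases along $\mathbf e=\tau\mathbf B/|\mathbf B|$. Choose a real $\gamma\in C_c^\infty(y_1,y_2)$ with $\int\gamma^2=3$, and define

$$S=r+\int_{Y}^\infty\gamma(y)^2dy,\qquad\nabla S=\hat{\mathbf r}-\frac{\gamma(Y)^2}{r}\nabla_\Omega Y .$$

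The set $\{S<3\}$ lies in $\mathcal C$. Since $|\nabla_\Omega Y|\ge c_0$ wherever $\gamma(Y)\neq0$, equation (6) gives, on $\mathcal C$ and for small $\varepsilon$,

$$c_0\big(1+\gamma^2/r\big)\le\mathbf e\cdot\nabla S\le|\nabla S|\le C\big(1+\gamma^2/r\big).\tag{8}$$

Let $0\le\eta\le1$ be smooth, equal to $1$ on $[0,2]$ and to $0$ on $[5/2,\infty)$. Put

$$\kappa(s)=\eta(s)\Big[1+\frac{\delta}{\delta^2+(s-1)^2}\Big]^{1/2},\qquad h=\int_1^S\kappa(s)^2ds,$$

$$p_1=\kappa(S),\qquad p_2=\kappa(S)\gamma(Y)r^{-1/2},\qquad P=p_1^2+p_2^2 .$$

The function $h$ is bounded. It is negative only where $S<1$, and there $P\ge1$ and $h\ge-1-\pi/2$. Thus $h\ge-3P$ everywhere.

The bounds $\kappa^2\le2/\delta$, $|\kappa'|\le C(\kappa/\delta+1)$ and $|\nabla S|\le C/r$ give, on $\mathcal C$,

$$P\le\frac{C}{\delta r},\qquad|\nabla p_i|^2+\frac{p_i^2}{r^2}\le\frac C{r^3}\Big(\frac P{\delta^2}+1\Big).$$

Let $u$ be in the domain of $T$. Applying (7) to $\psi=p_i|\mathbf B|^{-1/2}u$ and summing over $i$, we find

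$$\int P|u_\downarrow|^2\le C\Big(\delta^2\|Tu\|^2+\delta^3\|u\|^2+\delta\int P|u|^2\Big).\tag{9}$$

Now $\tau u_\uparrow^\dagger\boldsymbol\sigma u_\uparrow=\mathbf e|u_\uparrow|^2$. Using (8), and the Cauchy–Schwarz inequality for the mixed terms, we obtain a constant $c_1>0$ such that

$$2\operatorname{Im}\langle hu,Tu\rangle=\tau\int u^\dagger(\boldsymbol\sigma\cdot\nabla h)u\ge c_1\int P|u|^2-C\int P|u_\downarrow|^2.\tag{10}$$

Fix $\lambda=c_1/12$ and write $f=(T+i\lambda)u$, so that $\|f\|^2=\|Tu\|^2+\lambda^2\|u\|^2$. The left-hand side of (10) is

$$2\operatorname{Im}\langle hu,f\rangle-2\lambda\int h|u|^2\le2|\langle hu,f\rangle|+\frac{c_1}2\int P|u|^2 .$$

For small $\delta$, inequalities (9) and (10) therefore imply

$$\int P|u|^2\le C\big(|\langle hu,f\rangle|+\delta^2\|f\|^2\big).\tag{11}$$

By Fatou's lemma, (11) extends to the domain of the closure $\overline T$.

We now test (11) with Landau wave packets. Given any $N$, choose distinct points $\mathbf x_1,\dots,\mathbf x_N$ on the unit sphere with $Y>y_2$. For small $\varepsilon$, the balls of radius $\delta$ around them are disjoint, and $S=r$ on each ball.

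In the $k$-th ball put $\mathbf y=\mathbf x-\mathbf x_k$, and choose a gauge with $\mathbf A=\frac12\mathbf B(\mathbf x_k)\times\mathbf y+O(t|\mathbf y|^2)$. Define

$$w_k=\zeta(|\mathbf y|/\delta)\,e^{-|\mathbf B(\mathbf x_k)||\mathbf y_\perp|^2/4}\,\xi_k .$$

Here $\mathbf y_\perp$ is the part of $\mathbf y$ perpendicular to $\mathbf B(\mathbf x_k)$, and $\xi_k$ is a unit spinor with spin along $\mathbf B(\mathbf x_k)$. The smooth cut-off $\zeta$ equals $1$ on $[0,1/2]$ and is supported in $[0,1)$.

Without the cut-off, $w_k$ is a zero mode of the Weyl operator for the constant field $\mathbf B(\mathbf x_k)$. Its transverse width is of order $t^{-1/2}\ll\delta$, and its squared norm over the ball is of order $\delta/t$, with or without the cut-off. As $t\delta^2=\delta^{-1}$, we have

$$\|(T-i\lambda)w_k\|\le C\delta^{-1}\|w_k\|.\tag{12}$$

For $0<\alpha<1/2$, let $f_k$ equal $w_k$ for $|\mathbf y|<\alpha\delta$ and vanish elsewhere. Once $t^{-1/2}\le\alpha\delta$,

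$$\|f_k\|^2\ge c_0\alpha\|w_k\|^2.\tag{13}$$

Suppose that $d_+(T)<N$. Then some non-zero $f=\sum z_kf_k$ is orthogonal to $\ker(T^*-i\lambda)$, so $f=(\overline T+i\lambda)u$ for some $u$. Put $w=\sum z_kw_k$. The supports are disjoint, so (12) and (13) hold for $w$ and $f$.

Let $U$ be the $L^2$ norm of $u$ over the $N$ balls. We have $P\ge1/(2\delta)$ on the balls and $|h|\le2\alpha$ on the support of $f$. Hence (11) gives $U^2\le C\delta(\alpha U\|f\|+\delta^2\|f\|^2)$, and so $U\le C\delta(\alpha+\delta^{1/2})\|f\|$. It follows that

$$\|f\|^2=\langle f,w\rangle=\langle u,(T-i\lambda)w\rangle\le C\delta^{-1}U\|w\|\le C\,\frac{\alpha+\delta^{1/2}}{\alpha^{1/2}}\|f\|^2,$$

with $C$ independent of $\alpha$ and $\varepsilon$. Taking first $\alpha$ and then $\varepsilon$ small gives a contradiction.

Since $N$ and $\tau$ were arbitrary,

$$d_+(W)=d_-(W)=\infty\qquad(L\ge1,\ n\in\mathbb Z).\tag{14}$$

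The same holds for $D$, which is a bounded symmetric perturbation of $W\oplus(-W)$. Thus any multipole enlarges the set of charges admitting a self-adjoint Weyl Hamiltonian from $n=0$ to all the values (3).

**4.** The configuration of [1,3] is symmetric about the dipole axis, and we may ask for a Hamiltonian with the same symmetry. Murugan, Shock and Slayen [17] studied a fermion confined to a sphere around a dipole, and found a level near zero energy that localises at the poles. We need to count such states and control their coupling to the radial motion.

Choose the axis so that $Y_1=\mu\cos\theta$ with $\mu>0$, and now let $t=\mu/r$. A spinor with $J_z=j$ has the form

$$\psi^N=\frac{e^{i(j+\nu)\phi}\,e^{-i\sigma_3\phi/2}e^{-i\sigma_2\theta/2}}{r\sqrt{2\pi\sin\theta}}\begin{pmatrix}u_1(r,\theta)\\u_2(r,\theta)\end{pmatrix},$$

where $a=j+\nu$ and $a'=j-\nu$ belong to $\mathbb Z+\frac12$. On $u\in L^2(dr\,d\theta)$, the operator $W$ acts as

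$$W_j=-i\sigma_3\partial_r+\frac Kr,\qquad K=-i\begin{pmatrix}0&\tilde Q\\Q&0\end{pmatrix},\tag{15}$$

$$Q=\partial_\theta-M,\qquad\tilde Q=\partial_\theta+M,\qquad M=\frac{j+\nu\cos\theta}{\sin\theta}-t\sin\theta .$$

The reflection $u(\theta)\mapsto\sigma_1u(\pi-\theta)$ turns $W_j(\nu)$ into $-W_j(-\nu)$, so it suffices to compute $d_+(j)$. From now on $\|\cdot\|$ is the norm in $\theta$ at fixed $r$, and constants may depend on $j$, $\nu$ and $\mu$.

An element $u$ of the domain of $W_j^*$ is locally $H^1$ away from the origin, by ellipticity. Integration by parts gives

$$\Gamma(u):=2\operatorname{Im}\langle u,W_j^*u\rangle=\lim_{r\to0}\big(\|u_1\|^2-\|u_2\|^2\big).\tag{16}$$

By von Neumann's decomposition of that domain [5], $d_+(j)$ is the largest dimension of a subspace on which $\Gamma$ is positive definite.

We first show that $d_+(j)\ge1$ when $a>0$. Put $s=\sin^2(\theta/2)$ and $b=(2a+1)/4$, and define

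$$F=t^bs^{a/2}(1-s)^{-a'/2}e^{-2ts},\qquad p=\tfrac12(ts^2-bs),$$

$$u_1=(1+p)F,\qquad u_2=\tfrac14F\sin\theta.\tag{17}$$

The corresponding spinor is smooth on the positive $z$-axis. From $QF=0$ and $r\partial_rF=(2ts-b)F$ we obtain

$$r\partial_ru_2-Qu_1=0,$$

$$r\partial_ru_1+\tilde Qu_2=\big[(2ts-b)p+\tfrac32ts^2-(\nu+\tfrac12)s\big]F .$$

The bracket is $t^{-1}$ times a polynomial in $ts$.

Multiply (17) by a smooth $\chi_N(\theta)$, equal to $1$ for $\theta\le\pi/3$ and to $0$ for $\theta\ge2\pi/3$. The resulting errors are exponentially small in $t$. The substitution $x=ts$ shows that $\|(ts)^k\chi_NF\|$ has a finite positive limit as $t\to\infty$, for each $k\ge0$. Hence, as $r\to0$,

$$\|W_ju\|\le \frac{C}{rt}=\frac C\mu,\qquad\|u_2\|\to0,\qquad\|u_1\|\to\text{const}>0 .$$

After a cut-off at large $r$, this $u$ lies in the domain of $W_j^*$ and has $\Gamma(u)>0$.

For the upper bound we use the harmonic approximation [18]. We have $Q^*Q=-\partial_\theta^2+V$, where

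$$V=\frac{a(a-1)}{4\sin^2\frac\theta2}+\frac{a'(a'+1)}{4\cos^2\frac\theta2}-\nu^2+t^2\sin^2\theta-t\big[2j+(2\nu+1)\cos\theta\big].\tag{18}$$

Points have zero capacity on the sphere, so it is enough to estimate this form on $C_c^\infty(0,\pi)$. The form is non-negative at $t=0$, whence

$$t^2\|v\sin\theta\|^2\le\|Qv\|^2+Ct\|v\|^2.\tag{19}$$

Near the poles, we compare $V$ with the radial oscillator potentials

$$\frac{a(a-1)}{\theta^2}+t^2\theta^2-(2a+1)t,\qquad\frac{a'(a'+1)}{\vartheta^2}+t^2\vartheta^2-(2a'-1)t,$$

where $\vartheta=\pi-\theta$. Their Friedrichs eigenvalues on the half-line are, for $k=0,1,\dots$,

$$t\big[4k+|2a-1|-(2a-1)\big],\qquad t\big[4k+4+|2a'+1|-(2a'+1)\big].$$

All are at least $4t$, except for one zero eigenvalue at the north pole when $a>0$.

On caps of small fixed angle $\theta_0<\pi/3$, $V$ is bounded below by these potentials if we reduce their frequency by a factor $1-O(\theta_0^2)$ and subtract $C(\theta_0^2t+1)$. For small $\theta_0$ and large $t$, the exceptional eigenvalue then exceeds $-t$ and the others exceed $3t$. At distance greater than $\theta_0/2$ from the poles, $V\ge3t$ for large $t$. A fixed quadratic partition of unity costs at most $C\|v\|^2$. For large $t$ we conclude that

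$$t\|v\|^2\le\|Qv\|^2+4t|\ell_t(v)|^2.\tag{20}$$

The linear functional $\ell_t$ is the overlap of the northern piece of $v$ with the exceptional eigenfunction. It depends only on the values of $v$ for $\theta<\theta_0$, and it is absent when $a<0$. By reflection, (19) and (20) also hold for $\tilde Q$, with the poles exchanged and $a$ replaced by $a'$.

Since $K$ anticommutes with $\sigma_3$,

$$W_j^2=-\partial_r^2+r^{-2}\big[K^2-i\sigma_3(t\sigma_2\sin\theta-K)\big].\tag{21}$$

The term containing $t\sin\theta$ couples only opposite components of a spinor $v=(v_1,v_2)$. Put $\chi_S=1-\chi_N$. Inequalities (19) and (20) give

$$t^{1/2}\big(\|\chi_Sv_1\|+\|\chi_Nv_2\|\big)\le C\big(\|Kv\|+\|v\|\big),$$

$$t^{1/2}\|v\sin\theta\|\le C\big(t^{-1/2}\|Kv\|+\|v\|\big).$$

Inserting $1=\chi_N+\chi_S$, we see that $t\int|v_1||v_2|\sin\theta\,d\theta$ is bounded by the product of the two right-hand sides. Therefore, for $v$ compactly supported at sufficiently small $r$, equation (21) yields

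$$\int\|W_jv\|^2dr\ge\int\big(\tfrac12\|Kv\|^2-C\|v\|^2\big)\frac{dr}{r^2}.\tag{22}$$

Let $u$ be in the domain of $W_j^*$, and fix a small $r_1$. Apply (22) to $v=w(r)u$, where $w=r$ on $[2\rho,r_1]$ and $w$ falls linearly to zero at $\rho$ and at $2r_1$. As $w\le r$ and $|w'|\le2$, letting $\rho\to0$ gives

$$\mu\int_0^{r_1}\frac{\|Ku\|^2}{t}\,\frac{dr}r=\int_0^{r_1}\|Ku\|^2dr<\infty .$$

Now let $E$ be a finite-dimensional subspace of the domain. Since $\int_0dr/r$ diverges, summing over a basis of $E$ produces radii $r_k\to0$ along which $t^{-1}\|Ku\|^2\to0$ for all $u\in E$. By (16) and (20),

$$\Gamma(u)\le4|\ell_{t_k}(u_1(r_k,\cdot))|^2+o(1),$$

uniformly on the unit sphere of $E$.

If $a<0$, this gives $\Gamma\le0$, so $d_+(j)=0$. If $a>0$ and $\dim E=2$, choose for each $k$ a unit vector on which the functional vanishes. A limit point of these vectors has $\Gamma\le0$, so $d_+(j)\le1$. Together with (17) and the reflection, this proves

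$$d_+(j)=\Theta\Big(j+\frac n2\Big),\qquad d_-(j)=\Theta\Big(j-\frac n2\Big).\tag{23}$$

The two indices differ in exactly the $|n|$ sectors with $|j|<|n|/2$. Although both totals are infinite, the Dirac integer is recovered for every dipole strength as

$$\sum_j\big[d_+(j)-d_-(j)\big]=\frac{2qg}{\hbar c}.\tag{24}$$

An axially symmetric self-adjoint extension is a direct sum of self-adjoint extensions in the separate sectors. For $D$, both indices in sector $j$ equal $d_+(j)+d_-(j)$. Its axially symmetric extensions are thus labelled by

$$U(1)^{|n|}\times\prod_{j>|n|/2}U(2),$$

of which only the first factor is present for a bare monopole. For $W$, such an extension exists exactly when $n=0$. These are one-particle statements about exact point sources, and we make no claim about anomalies of the second-quantised theory.

The dipole therefore creates infinitely many boundary conditions for an electron, but no charges outside (3). For a Weyl particle it does change the condition on the charge. A bare monopole requires $qg=0$, whereas a monopole with a dipole admits every $qg=n\hbar c/2$, and for $n\neq0$ every such dynamics breaks the axial symmetry.

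**References**

1. S. Baines, N.E. Mavromatos, V.A. Mitsou, J.L. Pinfold, A. Santra, Eur. Phys. J. C **78**, 966 (2018)
2. P.A.M. Dirac, Proc. R. Soc. Lond. A **133**, 60 (1931)
3. R. Heras, arXiv:1902.11138
4. T.T. Wu, C.N. Yang, Phys. Rev. D **12**, 3845 (1975)
5. M. Reed, B. Simon, *Methods of Modern Mathematical Physics II* (Academic Press, 1975), Chap. X
6. Y. Colin de Verdière, F. Truc, Ann. Inst. Fourier **60**, 2333 (2010), arXiv:0903.0803
7. T. Ekholm, F. Portmann, arXiv:1301.0709
8. G. Nenciu, I. Nenciu, Ann. Henri Poincaré **10**, 377 (2009)
9. Y. Kazama, C.N. Yang, A.S. Goldhaber, Phys. Rev. D **15**, 2287 (1977)
10. A.S. Goldhaber, Phys. Rev. D **16**, 1815 (1977)
11. C.J. Callias, Phys. Rev. D **16**, 3068 (1977)
12. M. van Beest, P. Boyle Smith, D. Delmastro, Z. Komargodski, D. Tong, arXiv:2306.07318
13. G. Nenciu, I. Nenciu, R. Obermeyer, arXiv:2010.09816
14. H.B. Nielsen, M. Ninomiya, Phys. Lett. B **130**, 389 (1983)
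15. E. Mourre, Commun. Math. Phys. **78**, 391 (1981)
16. J. Avron, I. Herbst, B. Simon, Duke Math. J. **45**, 847 (1978)
17. J. Murugan, J.P. Shock, R.P. Slayen, arXiv:2107.10076
18. B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983)
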